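# Beyond Perona-Malik: a well-posed Gravity from Entropy flow that keeps its contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianconi has identified the Perona-Malik algorithm with the gradient flow of the warm-up action of Gravity from Entropy (GfE), and has argued that maximizing this action is compatible with sharp contours. That flow, however, is ill-posed precisely at contours. Here we let the G-field of GfE relax in a finite time. This gives a local gradient flow of the same action, with no spatial smoothing and no cut-off. We prove that it is globally well-posed in every dimension and for any number of colours. The key is a Schauder estimate for the relative oscillation of a gradient that is linear in the Hölder seminorm of the coefficients. We then prove that the action tends to its global maximum for every initial image, and that Perona-Malik is recovered for fast relaxation in its parabolic regime. Finally, we prove that one-dimensional step profiles, slightly blurred and noisy, are preserved for all time with high probability.

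---

Geometric ideas have long linked theoretical physics and image processing. Sochen, Kimmel and Malladi [1] treated an image as an embedded surface and derived diffusion filters from its induced metric. More recently, Bianconi [2] showed that the Perona-Malik algorithm [3] is the gradient flow of the simplest action of Gravity from Entropy (GfE) [4], a relative entropy between the flat metric and the induced one. Since the algorithm is observed to keep edges, Ref. [2] concludes that maximizing this action need not erase structure.

This identification is formal. Across a steep contour the Perona-Malik equation diffuses backwards [5]. In one dimension, steep data have no global classical solution [6,7], while weak solutions are in general not unique [8]. The one-dimensional semidiscrete scheme is well-posed, but it always ends in a uniform image [9]. The flow of Ref. [2] therefore does not show that the action is maximized, or that contours outlive the maximization.

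Well-posedness can be restored by smoothing the gradient [10], by a pseudoparabolic term or a Sobolev gradient [11,12], or by a fourth-order term [13]. Closest to our work is relaxation in time, introduced by Nitzberg and Shiota [14] and, for diffusion tensors, by Cottet and El Ayyadi [15]. For such models without spatial smoothing, Belahmidi and Chambolle [16] obtained weak solutions in two dimensions, and Amann [17] proved well-posedness on a maximal time interval. Maltsev and Pokojovy [18] obtained solutions of a multicolour model and proved uniqueness for those with bounded gradient.

Here we show that a relaxation law of the Cottet–El Ayyadi form is an exact gradient flow of the GfE action written with its G-field. We prove that the gradient stays bounded on every finite time interval, in all dimensions and for any number of colours, which gives global well-posedness (Result 1). The flow attains the maximum of the action (Result 2), contains the flow of Ref. [2] as a limit (Result 3), and can keep contours forever (Result 4). To our knowledge these results are new.

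**The Perona-Malik algorithm and the induced metric.** Let $\Omega$ be a flat $d$-dimensional torus and $\phi:\Omega\to\mathbb R^m$ an image with $m$ colours. Write $P=\nabla\phi$ for its $m\times d$ Jacobian. The induced metric and the GfE action are

$$G=I+\alpha P^TP,\qquad \mathcal S[\phi]=-\frac12\int_\Omega\ln\det G\le0. \tag{1}$$

Rescaling $\phi$, we set $\alpha=1$. With $F(P)=(I+P^TP)^{-1}$, the $L^2$ gradient flow of $\mathcal S$ is, colour by colour,

$$\partial_t\phi=\nabla\cdot\big(F(P)\nabla\phi\big). \tag{2}$$

For $m=1$ we have $F(P)\nabla\phi=\nabla\phi/(1+|\nabla\phi|^2)$, which is the result of Ref. [2]. For $m>1$, Eq. (2) is a tensor diffusion of the kind studied in Ref. [19].

**The G-field and its gradient flow.** The G-field of Ref. [4] is the Legendre conjugate of the induced metric, much like the auxiliary variable of half-quadratic restoration [20]. We denote it by $D$, a positive definite symmetric matrix field, and set

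$$\mathcal S[\phi,D]=-E,\qquad E=\frac12\int_\Omega\Big[\operatorname{Tr}(PDP^T)+\operatorname{Tr}(D-I-\ln D)\Big]. \tag{3}$$

This is concave in $D$, with $\delta\mathcal S/\delta D=\frac12(D^{-1}-G)$. Its maximum over $D$ is attained at $D=G^{-1}$ and equals $\mathcal S[\phi]$. Hence

$$0\le-\mathcal S[\phi]\le E. \tag{4}$$

Eq. (2) imposes $D=G^{-1}$ at every instant. We instead let $D$ climb the action with the mobility

$$\mathbb MX=\tau^{-1}\big(DXG^{-1}+G^{-1}XD\big),\qquad\tau>0.$$

It is self-adjoint and positive on symmetric matrices, since $\operatorname{Tr}(X\,\mathbb MX)=2\tau^{-1}|D^{1/2}XG^{-1/2}|^2$. The gradient flow $\partial_t\phi=\delta\mathcal S/\delta\phi$, $\partial_tD=\mathbb M\,\delta\mathcal S/\delta D$ reads

$$\partial_t\phi=\nabla\cdot(D\nabla\phi),\qquad\tau\,\partial_tD=F(P)-D. \tag{5}$$

Along smooth solutions,

$$-\dot E=\Pi:=\int_\Omega|\partial_t\phi|^2+\frac1{2\tau}\int_\Omega J,\qquad J=\operatorname{Tr}\big[DG+(DG)^{-1}-2I\big]\ge0. \tag{6}$$

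Fix $\beta\in(0,1)$. We call initial data *admissible* if $\phi(0)=\psi\in C^{1,\beta}$ and $D(0)=D_0\in C^\beta$, with $\lambda_0I\le D_0\le I$ for some $\lambda_0>0$. The *canonical* choice is $D_0=F(\nabla\psi)$. Integrating the second equation gives

$$D=e^{-t/\tau}D_0+\mathcal VF(P),\qquad\mathcal Vf(t)=\frac1\tau\int_0^te^{-(t-s)/\tau}f(s)\,ds.$$

Since $0<F\le I$, it follows that

$$\lambda_0e^{-t/\tau}I\le D\le I,\qquad\|\partial_tD\|_{\rm op}\le1/\tau. \tag{7}$$

**Well-posedness in every dimension.** Let $\mathcal C_T$ be the parabolic Hölder space $C^{\beta,\beta/2}(\Omega\times[0,T])$, with norm $\|\cdot\|_T$ and seminorm $[\cdot]_T$. A solution on $[0,T]$ is a pair with $\phi,\nabla\phi,D\in\mathcal C_T$ that satisfies Eq. (5), the first equation in the weak sense.

*Result 1. For all $d,m\ge1$, all $\tau>0$ and all admissible data, Eq. (5) has a unique solution for all $t\ge0$. On finite time intervals it depends continuously on the data. It is smooth if the data are smooth, and its colours stay in the convex hull of $\psi(\Omega)$.*

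We use the classical Schauder theorem [21]. Let $A\in\mathcal C_T$ be symmetric with $\lambda I\le A\le I$, and let $f\in\mathcal C_T$ and $v_0\in C^{1,\beta}$. Then $\partial_tv=\nabla\cdot(A\nabla v+f)$, $v(0)=v_0$, has a unique weak solution, and

$$\|v\|_T+\|\nabla v\|_T\le C\big(\|v_0\|_{C^{1,\beta}}+\|f\|_T\big). \tag{8}$$

The constant depends only on $\Omega,\beta,\lambda$ and upper bounds for $T$ and $\|A\|_T$.

*Local theory.* By Cauchy–Schwarz and $\tau\partial_t\mathcal Vf=f-\mathcal Vf$, on bounded time intervals we have

$$\|\mathcal Vf\|_t^2\le C\int_0^t\|f\|_s^2\,ds. \tag{9}$$

Given $A$, solve $\partial_t\phi_A=\nabla\cdot(A\nabla\phi_A)$ with datum $\psi$, and map $A$ to $e^{-t/\tau}D_0+\mathcal VF(\nabla\phi_A)$. The difference $\phi_A-\phi_{A'}$ solves the linear problem with $f=(A-A')\nabla\phi_{A'}$. Also, composition with the smooth function $F$ is Lipschitz on bounded subsets of $\mathcal C_T$. By Eqs. (8) and (9), for small $T\le1$ the map is a contraction on the set of symmetric $A$ with

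$$\lambda_0e^{-1/\tau}I\le A\le I,\qquad\|A\|_T\le1+\|e^{-t/\tau}D_0\|_1.$$

The time $T$ depends on the data only through $\lambda_0$ and their norms, and the fixed point is a Lipschitz function of the data.

Eqs. (8), (9) and Gronwall's lemma give uniqueness. Applied inductively to spatial difference quotients, they propagate all higher derivatives for as long as the solution exists. The convex hull property is the maximum principle for the functions $\xi\cdot\phi$, $\xi\in\mathbb R^m$, which all solve the same linear equation.

*Global theory.* Eq. (8) does not exclude blow-up, because its constant grows faster than linearly with $\|A\|_T$. We replace it by the following estimate, derived in the next section.

*Lemma. Let $A$ be symmetric and uniformly continuous on $\Omega\times[0,T^*)$, with $\lambda I\le A\le I$. Let $v$ be a bounded scalar solution of $\partial_tv=\nabla\cdot(A\nabla v)$, with $A,\nabla v\in\mathcal C_t$ for every $t<T^*$. Then for $T^*/2\le t<T^*$,*

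$$\frac{|\nabla v(x,t)-\nabla v(y,t)|}{1+|\nabla v(x,t)|+|\nabla v(y,t)|}\le C\,(1+[A]_t)\,|x-y|^\beta. \tag{10}$$

*The constant depends on $d,\beta,\lambda,T^*,\sup|v|$ and the modulus of continuity of $A$, but not on $[A]_t$.*

The left side of Eq. (10) is what controls the inverse metric. For $m\times d$ matrices $P,Q$ put $\Delta=Q-P$, and let $\varrho$ be such that

$$|\Delta^T\xi|\le\varrho\,\big(|\xi|+|P^T\xi|+|Q^T\xi|\big)\quad\text{for all }\xi\in\mathbb R^m.$$

We claim that

$$\|F(P)-F(Q)\|_{\rm op}\le10\varrho. \tag{11}$$

This is trivial for $\varrho>1/2$. Otherwise $|\Delta^T\xi|\le2\varrho(|\xi|+2|P^T\xi|)$. Take $\xi=PF(P)\zeta$ with $|\zeta|=1$. Then $|\xi|\le1/2$ and $|P^T\xi|\le1$, so $\|\Delta^TPF(P)\|_{\rm op}\le5\varrho$. The same holds with $Q$ in place of $P$. Eq. (11) now follows from

$$F(P)-F(Q)=F(P)\big(P^T\Delta+\Delta^TQ\big)F(Q).$$

Suppose that the maximal existence time $T^*$ is finite. By Eq. (7), $D$ is uniformly elliptic and uniformly Lipschitz in time on $[0,T^*)$. It therefore extends continuously to the compact set $\Omega\times[0,T^*]$, and so it is uniformly continuous.

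The Lemma applies to all $v=\xi\cdot\phi$ with $|\xi|=1$, with a single constant. Let $k(t)=\sup_{s\le t}[D(s)]_{C^\beta}$, so that $[D]_t\le k(t)+C$. Eqs. (10) and (11) give $[F(P(t))]_{C^\beta}\le C(1+k(t))$ for $t\ge T^*/2$. Thus

$$k(t)\le k(T^*/2)+C\int_{T^*/2}^t(1+k(s))\,ds.$$

By Gronwall's lemma $k$ is bounded, and by Eq. (8) so is $\|\phi(t)\|_{C^{1,\beta}}$. The local theory then continues the solution beyond $T^*$, a contradiction. Continuous dependence on any finite interval follows by finitely many local steps. ∎

We can now approximate admissible data by smooth data in $C^{1,\beta'}\times C^{\beta'}$, $\beta'<\beta$. Eq. (6) then gives, for every solution and all $s\le t$,

$$\int_s^t\Pi\le E(s)-E(t),\qquad\|\phi(t)-\phi(s)\|_{L^2}^2\le(t-s)E(s). \tag{12}$$

**Derivation of the relative gradient estimate Eq. (10).** We combine Campanato's iteration [22] with an alternative between large and small relative oscillation, reminiscent of the one used for the $p$-Laplacian [23]. The point is that the oscillation can be relatively large only at a bounded number of scales.

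Lift to $\mathbb R^d$ and fix $(x,t)$. For $r_0>0$ and $\theta\le1/2$ to be chosen, let

$$r_k=\theta^kr_0,\qquad Q_k=B_{r_k}(x)\times(t-r_k^2,t],\qquad\Theta=\theta^{-(d+2)/2}.$$

Let $p_k$ be the mean of $\nabla v$ over $Q_k$, and $e_k$ the root mean square of $\nabla v-p_k$ there. Put

$$n_k=1+|p_k|,\qquad b_k=e_k/n_k,\qquad\omega_k=\sup_{Q_k}\|A-A(x,t)\|_{\rm op}.$$

Let $\tilde v$ solve the equation with frozen coefficient $A(x,t)$ in $Q_k$, with the same parabolic boundary values as $v$. By the energy estimate, the root mean square of $\nabla(v-\tilde v)$ over $Q_k$ is at most $\lambda^{-1}\omega_k(|p_k|+e_k)$. The components of $\nabla\tilde v-p_k$ solve the frozen equation. So their oscillation over $Q_{k+1}$ is at most $C\theta$ times their root mean square over $Q_k$. Hence, with $C_0=C_0(d,\lambda)$,

$$e_{k+1}\le C_0\theta e_k+C_0\Theta\,\omega_k(n_k+e_k),\qquad|p_{k+1}-p_k|\le\Theta e_k.$$

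Fix $\gamma\in(\beta,1)$. Choose $\theta$ with $C_0\theta\le\theta^\gamma/4$ and $\theta^\gamma\le1/2$, and put $\eta=1/(2\Theta)$. By uniform continuity we can choose $r_0$, independent of $(x,t)$, with $8r_0^2\le T^*$ and $C_0\Theta\omega_0\le\eta\theta^\gamma/4$. Then

$$e_{k+1}\le\tfrac12\theta^\gamma e_k+C_0\Theta\,\omega_kn_k. \tag{13}$$

Call a scale $k$ *good* if $b_k\le\eta$. At a good scale $|p_{k+1}-p_k|\le n_k/2$, so $n_{k+1}\ge n_k/2$. Eq. (13) then gives

$$b_{k+1}\le\theta^\gamma b_k+2C_0\Theta\,\omega_k\le\eta. \tag{14}$$

Thus all later scales are good too.

At a scale that is not good, $n_k<e_k/\eta$, and Eq. (13) gives $e_{k+1}\le e_k/2$. Such a scale also has $e_k>\eta$, while Caccioppoli's inequality gives $e_0\le C\sup|v|/r_0$. So there is an integer $k_1$, independent of $(x,t)$ and of $[A]_t$, such that every $k\ge k_1$ is good.

Now iterate Eq. (14), using $\omega_k\le C[A]_tr_k^\beta$ and $\gamma>\beta$. For $k\ge k_1$ this yields

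$$\Theta\sum_{j\ge k}b_j\le\varepsilon_k:=C_1(1+[A]_t)\,r_k^\beta.$$

Suppose that $\varepsilon_k\le1/2$. We have $n_{j+1}\ge(1-\Theta b_j)n_j$ and $p_j\to\nabla v(x,t)$. Therefore $n_j\le2(1+|\nabla v(x,t)|)$ for all $j\ge k$. Summing the increments of $p_j$ and adding $e_k$, we obtain

$$\frac1{|Q_k|}\int_{Q_k}|\nabla v-\nabla v(x,t)|\le4\varepsilon_k\big(1+|\nabla v(x,t)|\big). \tag{15}$$

Given $y$ with $0<|x-y|\le r_{k_1}$, choose $k$ with $r_{k+1}<|x-y|\le r_k$. The cylinders of radius $r_k$ at $x$ and at $y$ share a fixed fraction of their volume. If $\varepsilon_k\le1/2$, we average over their intersection and use Eq. (15) at both points, which gives Eq. (10). If $\varepsilon_k>1/2$ or $|x-y|>r_{k_1}$, Eq. (10) holds because its left side is at most one. ∎

**The flow reaches the maximum of the GfE action.** Although the action is not concave in $\phi$, the flow is never trapped below its maximum value, zero.

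*Result 2. For all $d,m,\tau$ and all admissible data, there is a constant $C$ such that*

$$0\le-\mathcal S[\phi(t)]\le E(t)\le\frac{C}{\ln(1+t)}.$$

The proof uses a second Lyapunov functional. Eq. (5) gives

$$\frac12\frac d{dt}\int|\phi|^2=-\int\operatorname{Tr}(PDP^T),$$

$$\tau\,\partial_t\ln\det D=J+\operatorname{Tr}(I-D)-\operatorname{Tr}(PDP^T).$$

Therefore

$$\frac d{dt}\int\Big(\frac12|\phi|^2-\tau\ln\det D\Big)=-\int\big[J+\operatorname{Tr}(I-D)\big].$$

Both functionals are nonnegative, because $D\le I$. So $\operatorname{Tr}(PDP^T)$ and $\operatorname{Tr}(I-D)$ are integrable over $\Omega\times(0,\infty)$.

By Eq. (7), each eigenvalue $z$ of $D$ satisfies

$$z-1-\ln z\le(1-z)\ln(1/z)\le(1-z)\big(\ln\lambda_0^{-1}+t/\tau\big).$$

Inserting this in Eq. (3) gives $\int_0^\infty E(t)(1+t)^{-1}dt<\infty$. Since $E$ is non-increasing, $E(t)\ln(1+t)$ is bounded. Eq. (4) completes the proof. ∎

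**The Perona-Malik algorithm as the fast-relaxation limit.** For $m=1$, Eq. (2) is forward parabolic exactly where $|\nabla\phi|<1$. In this regime, and in its analogue for colour images, it is the limit of Eq. (5).

*Result 3. Let $\bar\phi$ be a smooth solution of Eq. (2) on $\Omega\times[0,T]$ with $\|\nabla\bar\phi\|_{\rm op}<1$ everywhere. Let $\phi$ solve Eq. (5) with the same initial image and canonical $D_0$. Then for every integer $s>d/2+1$ and all small $\tau$,*

$$\sup_{t\le T}\|\phi-\bar\phi\|_{H^s}\le C\tau.$$

We use the entropy method for relaxation limits [24]. Write $\bar P=\nabla\bar\phi$ and $\bar D=\bar G^{-1}=F(\bar P)$, and set $v=\phi-\bar\phi$, $X=\nabla v$, $Z=D-\bar D$. Then

$$\partial_tv=\nabla\cdot\big(\bar D\nabla v+Z\nabla\bar\phi+Z\nabla v\big),$$

$$\tau\partial_tZ=-Z-\bar D\big(X^T\bar P+\bar P^TX\big)\bar D+\mathcal N-\tau\partial_t\bar D.$$

Here $\mathcal N$ is the quadratic Taylor remainder of $F$. While $\|v\|_{H^s}\le1$, the Moser product estimates give $\|\mathcal N\|_{H^s}\le C\|v\|_{H^s}\|X\|_{H^s}$.

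Test the two equations with $v$ and $\frac12\bar GZ\bar G$. The linear terms produce $-\int\mathcal Q$, where

$$\mathcal Q=|X'|^2+2\operatorname{Tr}(Z'P'^TX')+\tfrac12|Z'|^2,$$

$$X'=X\bar G^{-1/2},\qquad P'=\bar P\bar G^{-1/2},\qquad Z'=\bar G^{1/2}Z\bar G^{1/2}.$$

The hypothesis is equivalent to $\|P'\|_{\rm op}^2<1/2$, so $\mathcal Q$ is uniformly positive definite.

Repeat this for each spatial derivative $\partial^\nu$ with $|\nu|\le s$. Commutators with the smooth coefficients involve fewer derivatives of $X$ and $Z$. They are absorbed by weighting order $|\nu|$ with $\epsilon^{|\nu|}$, for a small $\epsilon$ independent of $\tau$. Define

$$Y=\sum_{|\nu|\le s}\epsilon^{|\nu|}\int\Big(|\partial^\nu v|^2+\frac\tau2\operatorname{Tr}\big[(\bar G\,\partial^\nu Z)^2\big]\Big),\qquad R=\|X\|_{H^s}^2+\|Z\|_{H^s}^2.$$

We obtain, with $c>0$,

$$\dot Y+cR\le C\tau\sqrt R+C\big(\tau+\|v\|_{H^s}+\|Z\|_{H^s}\big)R,\qquad Y(0)=0.$$

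While the last bracket is small, $\dot Y\le C\tau^2$. Hence $\|v\|_{H^s}\le C\tau$ and $\|Z\|_{H^s}\le C\sqrt\tau$. For small $\tau$ the bracket therefore stays small up to time $T$. ∎

**Contours that survive for all time.** The only classical stationary states of Eq. (5) are uniform images, and these maximize the action. In view of Result 2, one might expect every image to become uniform. We now show that this is false.

Let $d=m=1$, and let $\Omega$ be a circle of length $L$. Let $\chi$ be any step function and $\chi_\delta$ its mollification at scale $\delta$. We model noise by the mean-zero primitive $H$ of

$$h(x)=\sum_{k\ge1}k^{-3/4}\Big(\xi_k\cos\frac{2\pi kx}L+\zeta_k\sin\frac{2\pi kx}L\Big),$$

with $\xi_k,\zeta_k$ independent standard Gaussians. The variance of $h(x)-h(y)$ is comparable to $|x-y|^{1/2}$. By Kolmogorov's criterion, almost surely $h\in C^\beta$ for $\beta<1/4$.

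*Result 4. Fix $\tau>0$ and $\chi$. Start Eq. (5) from $\psi=\chi_\delta+\delta H$ with canonical $D_0$. With probability tending to one as $\delta\to0$,*

$$\sup_{t\ge0}\|\phi(t)-\chi\|_{L^2}\le C\delta^{1/13},$$

*and $\phi(t)$ converges in $L^2$ to an image that is locally constant outside a closed set of measure zero.*

A contour could leak away by lingering as a steep uniform ramp. We show that such a ramp is exponentially unstable, and that the noise keeps almost all points off it.

Rescaling $x$ and $\phi$ by $\sqrt\tau$ and $t$ by $\tau$, we set $\tau=1$. This changes $L$, $\chi$, the blur and the noise only by constant factors. Below, constants do not depend on $\delta$, and $\delta$ is small. Write

$$p=\phi_x,\quad z=D,\quad w=1/z,\quad\ell=\ln w\ge0,\quad q=zp,\quad\mu=z(1+p^2)=z+wq^2.$$

Then $\phi_t=q_x$, $\dot\ell=1-1/\mu$ and $J=(\mu-1)^2/\mu$. Moreover,

$$E=\frac12\int(\mu-1+\ell),\qquad\Pi=\|q_x\|_{L^2}^2+\frac12\int J.$$

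By periodicity $q$ vanishes somewhere, so $\|q\|_\infty^2\le L\Pi$.

*Step 1: the data.* For integers $n\ge1$, let $U_n$ be the set of pairs $(x,y)$ with

$$|x-y|\le e^{-n},\qquad\big||\psi'(x)|-|\psi'(y)|\big|\le e^{-3n/8}.$$

Both $\psi'(x)\pm\psi'(y)$ are Gaussian, with standard deviation at least $c\,\delta|x-y|^{1/4}$. Bounding their densities and integrating over pairs gives $\mathbb E|U_n|\le C\delta^{-1}e^{-9n/8}$. By Markov's inequality and a union bound, with probability tending to one,

$$|U_n|\le\delta^{-2}e^{-17n/16}\ \text{ for all }n,\qquad\|h\|_\infty\le\ln(1/\delta). \tag{16}$$

We work on this event. There we have

$$\int|\psi'|\le C,\qquad B:=\max\ell(\cdot,0)\le C\ln(1/\delta),\qquad E(0)\le C\delta\ln(1/\delta)\le1.$$

*Step 2: flat points stay flat.* Define the closed, decreasing contour sets

$$\mathcal A_t=\{x:\ z(x,s)\le1/16\text{ for all }s\le t\}.$$

While $z\ge1/32$, we have $\dot z\ge1-z-p^2\ge1-z-2^{10}q^2$. For small $\delta$,

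$$2^{10}\int_0^\infty\|q\|_\infty^2\,dt\le2^{10}LE(0)<1/32.$$

So once $z$ exceeds $1/16$, it never again falls to $1/32$. In particular $z(\cdot,t)\ge1/32$ off $\mathcal A_t$.

*Step 3: the contour set controls the action.* Since $p_t=q_{xx}$ and $p,q$ have the same sign, $\int|p|$ is non-increasing. (This is Kato's inequality for smooth data, and it extends by approximation.) Now $z$ is a time average of $(1+p^2)^{-1}$, so Jensen's inequality for $z^{-1/2}$ gives $\int\sqrt w\le L+\int|\psi'|\le C$.

On $\mathcal A_t$ we use $\mu-1+\ell\le J+8w^{1/8}$, together with $\int_{\mathcal A_t}w^{1/8}\le C|\mathcal A_t|^{3/4}$ from Hölder's inequality.

Off $\mathcal A_t$ we use $0\le1-z\le\min\{1,(1-\mu)_++wq^2\}$, which gives $(1-z)^2\le2J+2wq^2$. Hence

$$\mu-1+\ell\le wq^2+w(1-z)^2\le C(J+q^2).$$

Altogether $E\le C\Pi+C|\mathcal A_t|^{3/4}$. Integrating over $[T,2T]$ and using Eq. (12), we find

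$$E(2T)\le CE(T)/T+C|\mathcal A_T|^{3/4}. \tag{17}$$

*Step 4: the contour set shrinks.* Let $\kappa=2^{-16}$, and let $T\ge B/\kappa$ be an integer. Let $\Sigma$ be the set of $x\in\mathcal A_T$ with $\int_{\kappa T}^TJ\,dt\le\kappa T$. By Eq. (12),

$$|\mathcal A_T\setminus\Sigma|\le\frac{2E(\kappa T)}{\kappa T}.$$

Take $x_1,x_2\in\Sigma$, and let subscripts denote values at these points. Since $\dot w=w-(z^2+q^2)^{-1}$, the difference $W=w_1-w_2$ satisfies exactly

$$\dot W=aW+b,\qquad a=1-\frac{z_1+z_2}{\mu_1\mu_2},\qquad b=\frac{w_1w_2}{\mu_1\mu_2}\big(q_1^2-q_2^2\big). \tag{18}$$

We bound $a$ from below in two ways.

- Since $z_i\le\mu_i$, we have $a\ge1-\mu_1^{-1}-\mu_2^{-1}$. Also $\int_0^s\mu_i^{-1}=s-\ell_i(s)+\ell_i(0)\le s+B$. So $\int_0^sa\ge-3\kappa T$ for $s\le\kappa T$.
- If both $\mu_i\ge1/2$, then $a\ge1/2$, because $z_i\le1/16$. If the smaller one, say $\mu_1$, is below $1/2$, then $\mu_1^{-1}+\mu_2^{-1}\le2/\mu_1\le8J_1$. So $a\ge\frac12-8(J_1+J_2)$ throughout $[0,T]$.

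Using the first bound up to time $\kappa T$ and the second afterwards,

$$\int_0^sa\ge s/2-20\kappa T\qquad(0\le s\le T).$$

Next, $\dot\ell\le\min\{1,\sqrt J\}$. Cauchy–Schwarz then gives $\ell_i\le B+\kappa T+\sqrt\kappa\,T\le3\sqrt\kappa\,T$ on $[0,T]$. Since $1/\mu\le w$ and $|q|/\mu\le1/2$,

$$|b|\le e^{9\sqrt\kappa T}|q_1-q_2|\le e^{9\sqrt\kappa T}|x_1-x_2|^{1/2}\sqrt\Pi.$$

Solve Eq. (18) backwards from time $T$, and use $\int_0^\infty e^{-s/2}\sqrt\Pi\,ds\le\sqrt{E(0)}\le1$. This gives

$$|W(0)|\le e^{29\sqrt\kappa T}\big(e^{-T/2}+|x_1-x_2|^{1/2}\big).$$

Since $29\sqrt\kappa<1/8$, the right side is at most $2e^{-3T/8}$ whenever $|x_1-x_2|\le e^{-T}$. But $W(0)=\psi'(x_1)^2-\psi'(x_2)^2$, and $|\psi'|\ge\sqrt{15}$ on $\mathcal A_T$. Hence every such pair belongs to $U_T$.

Partition the circle into at most $(L+1)e^T$ arcs of length at most $e^{-T}$. Cauchy–Schwarz and Eq. (16) give

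$$|\Sigma|^2\le(L+1)e^T|U_T|\le C\delta^{-2}e^{-T/16}.$$

Thus, for all integers $T\ge C\ln(1/\delta)$,

$$|\mathcal A_T|\le CE(\kappa T)/T+T^{-2}. \tag{19}$$

*Step 5: the total displacement is small.* Inserting $E\le1$ in Eqs. (17) and (19), and using that $E$ is monotone, gives $E(t)\le Ct^{-3/4}$ for $t\ge C\ln(1/\delta)$. Inserting this bound in turn gives $|\mathcal A_T|\le CT^{-7/4}$ and

$$E(t)\le Ct^{-21/16}\qquad\text{for }t\ge C'\ln(1/\delta).$$

By Eq. (12), the image moves by at most $Ct^{-5/32}$ in $L^2$ during $[t,2t]$. This is summable over dyadic times, so $\phi(t)$ converges. Splitting at $t=\delta^{-1/2}$,

$$\sup_t\|\phi(t)-\psi\|_{L^2}\le\big(\delta^{-1/2}E(0)\big)^{1/2}+C\delta^{5/64}\le C\delta^{1/13}.$$

Since $\|\psi-\chi\|_{L^2}\le C\delta^{1/2}$, the stated bound follows.

Finally, $\bigcap_t\mathcal A_t$ is closed and has measure zero. A compact arc that avoids it also avoids $\mathcal A_t$ for large $t$. On that arc $\int p^2\le64E(t)\to0$, so the limit is constant there. ∎

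Step functions are dense in $L^2$, so the final states of the flow are dense among all one-dimensional images.

Result 4 also gives permanent contours in higher dimensions. Let $m=d$, and let colour $a$ depend only on the coordinate $x_a$. Then $G$ and $D$ are diagonal, and Eq. (5) splits into $d$ one-dimensional problems. By uniqueness, the resulting colour mosaics, whose contours cross, are preserved for all time.

For a general piecewise constant image with smooth contours blurred at scale $\delta$, canonical data have $E(0)=O(\delta\ln(1/\delta))$. Eq. (12) then shows that the image is preserved for times $t\ll1/(\delta\ln(1/\delta))$, uniformly in $\tau$.

**Conclusions.** Giving the G-field a finite relaxation time turns the formal correspondence of Ref. [2] into a well-defined evolution. The action is unchanged, and its gradient flow is globally well-posed in every dimension and for any number of colours. The flow always reaches the maximum of the action, and it reduces to Perona-Malik in the parabolic regime. Results 2 and 4 together prove that the action can be maximized while an arbitrarily complex step profile is kept forever.

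Some limits should be stated. The mobility of the G-field is our choice, since GfE does not prescribe one. The background metric is flat, and the curvature terms of the full theory are absent. We have not identified the limit $\tau\to0$ in the backward regime. Permanence is proved for straight contours with rough noise, and it remains open for curved contours and for smooth data.
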